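# A short proof that isoradial homomorphisms are approximate local homotopy equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer showed that an isoradial homomorphism between locally multiplicative bornological algebras is an approximate local homotopy equivalence if it satisfies an approximation condition. We give a short, self-contained proof of this theorem in its full generality. It consists of one estimate, which tests the spectral radius of a set of smooth paths on the supremum norm of a single power, and one formula, which lifts homotopies with prescribed endpoints.

## 1. Introduction

Puschnigg's local cyclic homology [7] does not distinguish an algebra from a suitable "smooth" dense subalgebra. The analytic reason for this is Theorem 6.14 of [4], which Meyer calls his main theorem in the opening of Section 6 of that article. It concerns *isoradial* homomorphisms $f\colon A\to B$, which have locally dense range and preserve the spectral radii of bounded sets. Under an approximation hypothesis, such an $f$ induces bijections on smooth homotopy classes of approximately multiplicative maps. One then calls $f$ an *approximate local homotopy equivalence*, or *apple*. We reprove this as Theorem 3.4. We take definitions from [4], but use none of its results.

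The proof in [4] has three technical parts. First, a new algebra norm is constructed in which the curvature of a given map has norm less than $1$. Secondly, the spectral radius of a set of smooth functions is identified with the maximum of its pointwise spectral radii [4, Proposition 6.9]. This takes a semicontinuity and covering argument, a lemma on precompact sets, and an estimate of derivatives. For injectivity, a theorem on nuclear tensor products is offered as an alternative [4, Theorem 6.7]. Thirdly, a homotopy in $B$ is lifted to one with the wrong endpoints, and two more homotopies are needed to repair them.

We replace the first two parts by Lemma 2.2. For a bounded set $Y$ of paths in $A$, it applies isoradiality just once, to the set of *all* values of a *power* $Y^n$. No pointwise spectral radii occur, so there is nothing to patch together along the interval. The hypothesis of the lemma is a strict inequality for a supremum norm. It is therefore stable under perturbation without any renorming. The third part is replaced by formula (3.2), which subtracts a straight line before lifting and so gives the correct endpoints at once.

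The approximate lifts $\sigma_j\circ h$, the straight homotopy in the proof of surjectivity, and the finite rank argument for hypothesis (i) are Meyer's. He also passes to powers of bounded sets in his auxiliary results. The joint spectral radius goes back to Rota and Strang [8], and our perturbation step is the usual argument for its upper semicontinuity. The weighted Leibniz norms in Lemma 2.2 are standard; compare [1]. Lifting paths along a dense map is familiar from the density theorem in $K$-theory; see [2, Proposition A.2.6] and [6, Lemma 5.1]. What is new here is the direct proof of Lemma 2.2 and the reduction of the whole theorem to it.

The subject is developed further in Meyer's book [5, Chapter 6], and equivariantly by Voigt [9, Section 9]. The scheme with three homotopies reappears in [3]. We did not have access to the text of that chapter of [5], so the detailed comparison above is with [4].

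### 1.1. Some notation

All bornological vector spaces are convex and separated. A *disk* is an absolutely convex set $T$ with $T=\bigcap_{t>1}tT$. For a bounded disk $T\subseteq V$, let $V_T$ be its linear span, with the norm $\|\cdot\|_T$ whose closed unit ball is $T$. We put $\|v\|_T=\infty$ for $v\notin V_T$. For a path $y\colon[0,1]\to V$, and for a set $K$ of vectors or paths, we write
$$
\|y\|_T:=\sup_{0\le t\le1}\|y(t)\|_T,\qquad \|K\|_T:=\sup_{x\in K}\|x\|_T .
$$

We abbreviate the space $\mathcal E([0,1],V)$ of smooth paths to $V[0,1]$. Say that a bounded disk $T$ *controls* a set $Y$ of paths if they are smooth as maps to $V_T$ and $\sup_{y\in Y}\|y^{(k)}\|_T<\infty$ for every $k\ge0$. By definition, the bounded subsets of $V[0,1]$ are the sets controlled by some bounded disk. If $A$ is a bornological algebra, so is $A[0,1]$ under pointwise multiplication. A map between spaces acts pointwise on paths.

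To *enlarge* $T$ means to replace it by a bounded disk that absorbs it. This preserves both control and convergence to zero in $\|\cdot\|_T$.

## 2. Spectral radii of sets of paths

We recall the spectral radius and then prove the estimate on which everything else depends.

### 2.1. The spectral radius

Let $A$ be a bornological algebra. For $K\subseteq A$, let $K^n$ be the set of products of $n$ elements of $K$, and put $K^\infty:=\bigcup_{n\ge1}K^n$.

**Definition 2.1.** The *spectral radius* of a bounded set $K\subseteq A$ is
$$
\rho(K):=\inf\{r>0\mid (r^{-1}K)^\infty\text{ is bounded}\}.
$$
The algebra $A$ is *locally multiplicative* if $\rho(K)$ is always finite. A bounded homomorphism $\varphi\colon A\to B$ *preserves spectral radii* if $\rho(\varphi(K))=\rho(K)$ for all bounded $K\subseteq A$.

A disk $T$ is *submultiplicative* if $T\cdot T\subseteq T$. We use three immediate consequences of the definition.

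**(a)** Bounded homomorphisms do not increase spectral radii. If $T$ is a submultiplicative bounded disk, then $A_T$ is a normed algebra and $\rho(K)\le\|K\|_T$.

**(b)** If $A$ is locally multiplicative, any bounded set $K$ is absorbed by a submultiplicative bounded disk. Take the disked hull of $(r^{-1}K)^\infty$ for large $r$.

**(c)** If $K$ is a bounded subset of $A$ or of $A[0,1]$ with $\rho(K)<1$, then $\|K^n\|_T\to0$ for some bounded disk $T\subseteq A$. Indeed, $(r^{-1}K)^\infty$ is bounded for some $r<1$. If $T$ contains this set, or all values of the paths in it, then $\|K^n\|_T\le r^n$.

### 2.2. An estimate for paths

**Lemma 2.2.** *Let $\varphi\colon A\to B$ be a bounded homomorphism of locally multiplicative algebras that preserves spectral radii, and let $Y\subseteq A[0,1]$ be bounded. If $\|\varphi(Y^n)\|_T<1$ for some $n\ge1$ and some submultiplicative bounded disk $T\subseteq B$, then $\rho(Y)<1$.*

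*Proof.* The set $Z:=\{y(t)\mid y\in Y^n,\ 0\le t\le1\}$ is bounded in $A$, and
$$
\rho(Z)=\rho(\varphi(Z))\le\|\varphi(Z)\|_T<1 .
$$
By (c), $\|Z^m\|_U\to0$ for some bounded disk $U\subseteq A$. By (b), we may enlarge $U$ so that it is submultiplicative and controls $Y$. The paths in $Y^{nm}$ take their values in $Z^m$. Hence there are $N\ge1$ and $0<r<1$ with $\|Y^N\|_U<r^N$.

Fix $k\ge0$. For $\delta>0$, the Leibniz rule shows that
$$
p_\delta(y):=\sum_{i=0}^k\frac{\delta^i}{i!}\,\|y^{(i)}\|_U
$$
is a submultiplicative norm on the smooth paths in $A_U$. As $\delta\to0$, it tends to $\|y\|_U$ uniformly for $y\in Y^N$, because $U$ controls $Y^N$. So we can choose $\delta$ with $p_\delta\le1$ on $(r^{-1}Y)^N$.

Any product of elements of $r^{-1}Y$ splits into blocks of length $N$ and fewer than $N$ remaining factors. Thus $p_\delta$ is bounded on $(r^{-1}Y)^\infty$, and so are the norms $\|y^{(k)}\|_U$. Since $U$ and $r$ do not depend on $k$, the disk $U$ controls $(r^{-1}Y)^\infty$. Therefore $\rho(Y)\le r<1$. ∎

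## 3. Isoradial homomorphisms and apples

Lemma 2.2 implies that a path of linear maps into $A$ is a homotopy once its image in $B$ is uniformly close to a homotopy. We prove this first. For the main theorem it then suffices to write down suitable paths.

### 3.1. Approximately multiplicative maps

Let $S$ be a bounded disk in a bornological algebra $D$, and let $S^{(2)}$ be the disked hull of $S\cup S\cdot S$. The *curvature* of a bounded linear map $g\colon D_{S^{(2)}}\to A$ is
$$
\omega_g(x,y):=g(xy)-g(x)g(y),\qquad x,y\in S .
$$
The map $g$ is *approximately multiplicative* if $\rho(\omega_g(S,S))<1$. Let $M(S;D,A)$ be the set of these maps. A *smooth homotopy* from $F_0$ to $F_1$ is an element $F\in M(S;D,A[0,1])$, where $F_t(x):=F(x)(t)$. By (a), each $F_t$ belongs to $M(S;D,A)$, and each element of $M(S;D,A)$ gives a constant homotopy.

Smooth homotopy is an equivalence relation. For transitivity, one makes two composable paths constant near their ends by a fixed reparametrization and then concatenates them, a device that [4] attributes to Cuntz. This is a bounded homomorphism on the algebra of composable pairs of paths. In that algebra, the spectral radius of a bounded set is the larger of the spectral radii of its two projections.

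We write $H(S;D,A)$ for the set of smooth homotopy classes. By (a), it is functorial in $A$.

**Definition 3.1.** A bounded homomorphism $f\colon A\to B$ is an *apple* if $f_*\colon H(S;D,A)\to H(S;D,B)$ is bijective for all $D$ and $S$ as above.

**Lemma 3.2.** *Let $\varphi\colon A\to B$ be as in Lemma 2.2 and let $F\in M(S;D,B[0,1])$. Let $G^j\colon D_{S^{(2)}}\to A[0,1]$, $j\ge1$, be bounded linear maps such that*
$$
\|(\varphi G^j-F)(S^{(2)})\|_T\to0
$$
*for some bounded disk $T\subseteq B$. Then $G^j$ is a smooth homotopy for all large $j$.*

*Proof.* By (b) and (c), we may enlarge $T$ so that it is submultiplicative, controls $F(S^{(2)})$, and satisfies $\|\omega_F(S,S)^n\|_T<1$ for some $n$. Fix this $n$.

A product $\omega_F(x_1,y_1)\cdots\omega_F(x_n,y_n)$ is a fixed noncommutative polynomial in the values of $F$ at the points $x_i,y_i,x_iy_i\in S^{(2)}$. Polynomials are uniformly continuous on bounded subsets of the normed algebra of bounded functions $[0,1]\to B_T$. Hence $\|\omega_{\varphi G^j}(S,S)^n\|_T<1$ for large $j$. Since $\omega_{\varphi G^j}=\varphi\circ\omega_{G^j}$, Lemma 2.2 applies to $Y=\omega_{G^j}(S,S)$. ∎

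### 3.2. The main theorem

**Definition 3.3.** A bounded homomorphism $f\colon A\to B$ of locally multiplicative algebras is *isoradial* if it preserves spectral radii and has *locally dense* range. The latter means that for every bounded disk $T\subseteq B$ there is a bounded disk $T'\supseteq T$ such that $T$ lies in the closure of $f(A)\cap T'$ in $B_{T'}$.

Recall that $B$ is *complete* if every bounded set lies in a bounded disk $T$ for which $B_T$ is a Banach space. A subset of $B$ is *compact* if it is compact in some $B_T$, and *relatively compact* if it lies in a compact subset. A complete $B$ has the *local approximation property* if for each compact disk $C$ there is a bounded disk $T\supseteq C$ such that the inclusion $B_C\to B_T$ is a norm limit of bounded finite rank operators.

**Theorem 3.4** (Meyer). *Let $f\colon A\to B$ be an isoradial homomorphism of complete, locally multiplicative bornological algebras. Each of the following hypotheses implies that $f$ is an apple.*

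*(i) All bounded subsets of $B$ are relatively compact, and $B$ has the local approximation property.*

*(ii) For every bounded disk $X\subseteq B$ there are bounded linear maps $\sigma_j\colon B_X\to A$ and a bounded disk $T\subseteq B$ with*
$$
\|(f\sigma_j-\mathrm{id})(X)\|_T\to0. \tag{3.1}
$$

*Proof.* Assume (ii), and fix $D$ and $S$.

*Surjectivity.* Let $h\in M(S;D,B)$, and let $F$ be the constant homotopy at $h$. Choose $\sigma_j$ as in (3.1) for a bounded disk $X\supseteq h(S^{(2)})$, and put $g_j:=\sigma_jh$. Then $fg_j\to h$ in $\|\cdot\|_T$, uniformly on $S^{(2)}$.

Lemma 3.2 for $\varphi=f$ and the constant paths $g_j$ shows that $g_j\in M(S;D,A)$ for large $j$. The same lemma for $\varphi=\mathrm{id}_B$ shows that $(1-t)h+tfg_j$ is a smooth homotopy for large $j$. Thus $[h]=f_*[g_j]$.

*Injectivity.* Let $h_0,h_1\in M(S;D,A)$, and let $F$ be a smooth homotopy from $fh_0$ to $fh_1$. Put $L_t:=(1-t)h_0+th_1$. The bounded linear map $R:=F-fL\colon D_{S^{(2)}}\to B[0,1]$ satisfies $R_0=R_1=0$.

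Choose a bounded disk $X\subseteq B$ that controls $R(S^{(2)})$, and choose $\sigma_j$ and $T$ as in (3.1). Then
$$
G^j:=L+\sigma_j\circ(F-fL) \tag{3.2}
$$
is a bounded linear map $D_{S^{(2)}}\to A[0,1]$ with $G^j_0=h_0$ and $G^j_1=h_1$. Moreover, $fG^j-F=(f\sigma_j-\mathrm{id})R$, so
$$
\|(fG^j-F)(S^{(2)})\|_T\le\|(f\sigma_j-\mathrm{id})(X)\|_T\cdot\|R(S^{(2)})\|_X\to0 .
$$
By Lemma 3.2, $G^j$ is a smooth homotopy for large $j$. Thus $[h_0]=[h_1]$.

*Hypothesis (i) implies (ii).* A bounded disk $X$ lies in a compact subset of some Banach space $B_{T_0}$. The closed absolutely convex hull of a compact subset of a Banach space is compact, so $X$ lies in a compact disk $C$. The local approximation property gives a bounded disk $T\supseteq C$ and operators
$$
\tau_j=\sum_{i=1}^{m_j}\lambda_{ji}(\,\cdot\,)\,b_{ji},\qquad \lambda_{ji}\in(B_C)',\quad b_{ji}\in B_T,
$$
with $\|(\tau_j-\mathrm{id})(C)\|_T\to0$. Take $T'\supseteq T$ as in Definition 3.3, and choose $a_{ji}\in A$ with
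$$
\sum_i\|\lambda_{ji}\|\,\|f(a_{ji})-b_{ji}\|_{T'}\le 1/j .
$$
The maps $\sigma_j:=\sum_i\lambda_{ji}(\,\cdot\,)\,a_{ji}$, restricted to $B_X$, are bounded and satisfy (3.1) for the disk $T'$. ∎

Completeness and local density entered only in the last step. Under hypothesis (ii), the theorem therefore holds for incomplete algebras as well.
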